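\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Open Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{{\restriction}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\nor}{{\downarrow}}
\newcommand{\U}{\mathcal U}

\title{A Third Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does every semantic paradox contain the pattern of the Liar or that of Yablo's paradox?
We refute Walicki's precise form of this conjecture: there is an acyclic directed graph on $\aleph_1$ vertices
that has no kernel, although no vertex dominates any ray. We show that no countable graph has these properties.
We also prove the undirected form of the conjecture: a graph has an acyclic orientation that carries a paradox iff
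it contains a subdivided infinite clique.
\end{abstract}

\maketitle

\section{Introduction: are there only two paradoxes?}
The Liar refers to itself. In Yablo's paradox \cite{yablo}, and in Visser's paradox of a descending hierarchy of truth
predicates \cite{visser89}, nothing refers to itself, but each item refers to all later ones.
Must every paradox contain one of these two patterns?

Rabern, Rabern and Macauley \cite{rrm} gave the question a precise setting. Attach to each vertex $v$ of a directed graph a
biconditional $v\leftrightarrow A_v$, where $A_v$ is an infinitary propositional formula in the out-neighbours of $v$.
The graph is \emph{dangerous} if the biconditionals can be chosen to be jointly unsatisfiable.
They left open which acyclic graphs are dangerous. Beringer and Schindler \cite{bs}, working with reference graphs for
arithmetic with a truth predicate, conjectured that every dangerous acyclic graph has the Yablo graph $(\omega,<)$ as a finitary minor.

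If each $A_v$ says that all out-neighbours of $v$ are false, the solutions are the \emph{kernels} of the graph; see \cite{cook}.
By Richardson's theorem \cite{richardson}, a graph without odd directed cycles has a kernel if its out-degrees are finite or if it has no ray.
Walicki \cite{walicki} proposed that Yablo's pattern is the only further obstacle.

\begin{conjecture}[Walicki]\label{conj}
Suppose a directed graph has no odd directed cycle, and no ray containing infinitely many vertices that dominate it.
Then it has a kernel.
\end{conjecture}

\noindent
Walicki proved this for graphs with finitely many ends, and for graphs in which each vertex is separated from all rays
by a single finite set. These are the strongest published results known to us.\footnote{We recall that a proof of the general statement was
announced in a preprint of Walicki, \emph{There are only two paradoxes}. We have not been able to compare its definitions with ours.
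The statement we refute is Conjecture~\ref{conj}, with domination as defined in Section~\ref{basics}.}
We prove the following, in {\sf ZFC}.

\begin{itemize}
\item
Conjecture~\ref{conj} is false. Some acyclic graph on $\aleph_1$ vertices has no dominated ray at all and yet has no kernel
(Theorem~\ref{nokernel}).
\item
There is a countable dangerous acyclic graph that does not have the Yablo graph as a finitary minor (Theorem~\ref{danger}).
So the Beringer--Schindler criterion fails for danger in the sense of \cite{rrm}.
\item
Yablo's pattern is necessary once we forget the directions of the edges. An undirected graph has a dangerous acyclic orientation iff
it contains a subdivided infinite clique (Theorem~\ref{undirected}).
\item
The size $\aleph_1$ in the first result is optimal. Every countable acyclic graph without dominated rays has a kernel,
however many ends it has (Theorem~\ref{countable}).
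\end{itemize}

\noindent
We do not settle the restriction of Conjecture~\ref{conj} to countable graphs, nor the conjecture of \cite{bs} for arithmetical sentences.

The counterexample resembles an argument in Visser's study of sentential Tarski biconditionals \cite[Section 8]{visser19}.
Visser iterates a hypothetical self-interpretation to obtain a descending hierarchy, and runs on it a Yablo sentence with a restricted quantifier.
A contradiction follows as soon as a witness at a lower level has a numerical bound that is visible from above.
In his setting, the existence of such bounds is a conjecture. We build a hierarchy that supplies them.
Each level has infinitely many successor levels, and only finitely many of its biconditionals consult any given successor.
Still, a Yablo sequence with bounded quantifiers lets the level display a bound on the witness of one of its successors.

\section{Basics}\label{basics}
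In this section, we fix our terminology and connect biconditionals with kernels.

\subsection{Graphs and rays}
Graphs, paths and cycles are directed unless we say otherwise. We write $N(v)$ for the set of out-neighbours of $v$.
\begin{itemize}
\item
A \emph{ray} is an infinite path $r_0\to r_1\to\cdots$.
\item
A vertex $v$ \emph{dominates} a ray $R$ if there are infinitely many paths from $v$ to $R$ that pairwise share only $v$.
Equivalently, for each finite $S$, some path of positive length leads from $v$ to $R$ and avoids $S$ after its first vertex.
\item
A graph is \emph{undominated} if no vertex dominates any ray.
\item
A \emph{kernel} is a set $K$ of vertices such that $v\in K$ iff $N(v)\cap K=\emptyset$.
\end{itemize}

\noindent
A copy of the Yablo graph as a \emph{finitary minor} provides disjoint finite sets $V_n$ and, for $n<m$, edges $e_{nm}$ from $V_n$ to $V_m$,
such that inside $V_n$ the head of each $e_{ln}$ has a path to the tail of each $e_{nm}$.
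In that situation, there is a ray through the edges $e_{n,n+1}$. It is dominated by any vertex of $V_0$ that is the tail of infinitely many $e_{0m}$.
So undominated graphs have no such minor.

\subsection{Biconditionals and kernels}
\emph{Formulas} are generated from letters by the operation $\nor X$, where $X$ is any set of formulas. The formula $\nor X$ says that all members
of $X$ are false. Negation and arbitrary conjunctions and disjunctions are definable, and hence so is every truth function.

A \emph{system on} a graph $G$ assigns to each vertex $v$ a formula $A_v$ with letters from $N(v)$.
A \emph{solution} is a valuation that satisfies all biconditionals $v\leftrightarrow A_v$.
The graph is \emph{dangerous} if some system on it has no solution. Requiring that all letters from $N(v)$ occur in $A_v$ would make no difference.

The next lemma uses the standard translation of formulas into graphs; compare~\cite{bgw}.

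\begin{lemma}\label{compile}
Consider a system on an acyclic undominated graph $G$. Suppose there are at most $\kappa\geq\aleph_0$ pairs $(v,B)$ with $B$ a subformula of $A_v$.
Then there is an acyclic undominated graph on at most $\kappa$ vertices that has a kernel iff the system has a solution.
\end{lemma}

\begin{proof}
We may assume that no $A_v$ is a letter. The vertices are the pairs $(v,B)$ where $B$ is not a letter.
The vertex $(v,\nor X)$ has an edge to $(w,A_w)$ for each letter $w\in X$, and to $(v,C)$ for each other $C\in X$.

A solution $x$ gives the kernel $\{(v,B)\mid x\models B\}$. Given a kernel $K$, let $x(v)=1$ iff $(v,A_v)\in K$.
By induction on $B$, we have $(v,B)\in K$ iff $x\models B$. So $x$ is a solution.

Each edge passes to a proper subformula or follows an edge of $G$. Hence the new graph is acyclic, and each of its rays $R'$ projects to a ray $R$ of $G$.
Consider $(v,B)$, and let the finite set $S$ witness that $v$ does not dominate $R$. A path from $(v,B)$ to $R'$ either ends in one of the
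finitely many vertices of $R'$ with first component $v$, or enters $(w,A_w)$ for some $w\in S$. So $(v,B)$ does not dominate $R'$.
\end{proof}

\section{A dangerous graph without dominated rays}\label{example}
In this section, we give the counterexample. The levels of our hierarchy are indexed by the finite sequences $s\in\omega^{<\omega}$.
We write $sj$ for $s$ followed by $j$. The graph $\mathbb G$ is defined as follows.
\begin{itemize}
\item
The vertices are the pairs $(s,i)$ with $s\in\omega^{<\omega}$ and $i\in\omega$.
\item
There is an edge from $(s,i)$ to $(sj,k)$ whenever $j\geq i$ and $k\in\omega$.
\end{itemize}
For a valuation $x$, we write $x_s\in 2^\omega$ for the sequence $i\mapsto x(s,i)$.

\begin{lemma}\label{undominated}
$\mathbb G$ is acyclic and undominated.
\end{lemma}

\begin{proof}
Each edge lengthens the first component, so there are no cycles. Consider a vertex $(t,i)$, with $t$ of length $\ell$, and a ray $R$.
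The first components along $R$ are initial segments of one $\beta\in\omega^\omega$. At most one vertex of $R$ is an out-neighbour of $(t,i)$.
On any longer path from $(t,i)$ to $R$, the third vertex has first component $\beta\res(\ell+2)$.
So the second vertex belongs to the finite set $\{(\beta\res(\ell+1),k)\mid k\leq\beta(\ell+1)\}$.
\end{proof}

\begin{theorem}\label{danger}
$\mathbb G$ is dangerous.
\end{theorem}

\begin{proof}
For $d\in\omega^\omega$, consider the bounded Yablo biconditionals
\[ y_i\;\leftrightarrow\bigwedge_{i<k\leq i+d_i}\neg\, y_k \qquad (i\in\omega).\]
For each $n$, make $y_k$ false for $k\geq n$, and solve the biconditionals for $i<n$ by downward recursion.
Let $Y(d)\in 2^\omega$ be the pointwise limit of these valuations along a fixed non-principal ultrafilter on $\omega$.
Each biconditional involves finitely many letters, so $Y(d)$ satisfies all of them.
Moreover, the $i$-th entry of $Y(d)$ depends only on the $d_j$ with $j\geq i$.

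For $y\in 2^\omega$, let the \emph{witness} $w(y)$ be the position of the second true entry of $y$, or $0$ if there is none.
The sequence $Y(d)$ has a true entry in each interval $[i,i+d_i]$, so it has infinitely many.
If the first is at $i$, then the second is beyond $i+d_i$. Thus:
\[ (\dag)\qquad w(Y(d))>d_i,\text{ for some }i.\]

Let $A_{(s,i)}$ express that the $i$-th entry of $Y(d)$ is true, where $d_j:=w(x_{sj})$.
This depends only on the $x_{sj}$ with $j\geq i$, so we have a system on $\mathbb G$.
In a solution, $(\dag)$ gives for each $s$ an $i$ with $w(x_s)>w(x_{si})$. This yields an infinite descending sequence of natural numbers.
\end{proof}

\noindent
Together with Lemmas~\ref{compile} and~\ref{undominated}, this already refutes Conjecture~\ref{conj}.
We get a graph of size $\aleph_1$ by using ordinals as witnesses.

\begin{theorem}\label{nokernel}
There is an acyclic undominated graph on $\aleph_1$ vertices without a kernel.
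\end{theorem}

\begin{proof}
Fix an injection $c:\omega_1\to 2^\omega$. Let $o(y):=\alpha$ if $y=c(\alpha)$, and $o(y):=0$ if $y$ is not in the range of $c$.
For $0<\alpha<\omega_1$, let $O_{s,\alpha}$ be the conjunction of literals that expresses $x_s=c(\alpha)$.
Let $O_{s,0}:=\nor\{O_{s,\alpha}\mid 0<\alpha<\omega_1\}$. Thus $O_{s,\alpha}$ always says that $o(x_s)=\alpha$. We define:
\begin{align*}
E_{s,i,\alpha} &:= \bigvee_{m\geq i}\;\bigwedge_{j\geq m}\;\bigvee_{\beta<\alpha}O_{sj,\beta},\\
A_{(s,i)} &:= \bigvee\Big\{E_{s,i,\alpha}\wedge\bigwedge_{\beta<\alpha}\neg\, E_{s,i,\beta}\;\Big|\;\alpha<\omega_1,\ c(\alpha)(i)=1\Big\}.
\end{align*}
This is a system on $\mathbb G$ with $\aleph_1$ subformulas.

Whatever $i$ is, $E_{s,i,\alpha}$ says that $\alpha>o(x_{sj})$ for all but finitely many $j$.
There is a least such $\alpha$, and it is countable. In a solution, we have $x_s=c(\alpha)$ for this $\alpha$.
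So each $s$ has a $j$ with $o(x_s)>o(x_{sj})$, which is impossible. Now apply Lemmas~\ref{compile} and~\ref{undominated}.
\end{proof}

\begin{remark}
In both proofs, infinitely many sentences act in concert although each sees only a tail of the data.
This mechanism is familiar from infinite hat problems; see \cite{ht}.
\end{remark}

\section{Forgetting the directions}
By \cite{rrm}, an undirected graph has a dangerous orientation iff it contains a cycle. In this section, we prove the acyclic counterpart.
It is the undirected form of the conjecture that every acyclic paradox contains Yablo's, a form which we believe goes back to \cite{rrm}.
The same graphs occur in Berger's theorem on unfriendly partitions \cite{berger}.

\begin{theorem}\label{undirected}
An undirected graph has a dangerous acyclic orientation iff it contains a subdivision of the countably infinite complete graph $K_\omega$.
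\end{theorem}

\noindent
In the three lemmas that follow, graphs are undirected.

\subsection{Tame graphs}
A graph is \emph{tame} if it has no infinite clique and no induced cycle of length at least $4$.
For a clique $Q$ of a tame graph $H$, we define, by well-founded recursion,
\[\rk_H(Q):=\sup\{\rk_H(Q')+1\mid Q'\supsetneq Q\text{ is a clique of }H\}.\]
The \emph{rank} of $H$ is $\rk_H(\emptyset)$. Induced subgraphs of $H$ are tame and have no greater rank.

Suppose $H$ is tame and connected and has at least two vertices. Fix a vertex $r$, and let $L_n$ be the set of vertices at distance $n$ from $r$.
A \emph{bag} is a component of one of the graphs induced on the $L_n$. For a bag $C\subseteq L_n$ with $n>0$, let $K_C$ be the set of
its neighbours in $L_{n-1}$. We put $K_{\{r\}}:=\emptyset$. This layering is well known for finite graphs; see, e.g., \cite{kp}.

\begin{lemma}\label{layers}
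Each $K_C$ is a clique, and hence finite. Each bag has smaller rank than $H$.
\end{lemma}

\begin{proof}
This is clear for $\{r\}$. Let $C\subseteq L_n$ with $n>0$. Suppose $u,u'\in K_C$ are distinct and not adjacent.
Join them by a shortest path with interior in $C$, and by a shortest path with interior in $L_0\cup\dots\cup L_{n-2}$.
Together these form an induced cycle of length at least $4$. So $K_C$ is a clique.

For a clique $Q$ of $C$, let $U(Q)$ be the set of vertices of $K_C$ adjacent to all members of $Q$.
If $v,v'\in C$ are adjacent, then $U(\{v\})$ and $U(\{v'\})$ are comparable under inclusion, since otherwise we find an induced $4$-cycle.
So every $U(Q)$ is non-empty. Let $\rho(Q)$ be the maximum of $\rk_H(Q\cup\{u\})$ for $u\in U(Q)$.
If $Q\subsetneq Q'$, then $U(Q')\subseteq U(Q)$, and so $\rho(Q)>\rho(Q')$. By induction, $\rk_C(Q)\leq\rho(Q)$.
Finally, $\rho(\emptyset)<\rk_H(\emptyset)$.
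\end{proof}

\noindent
For $D\neq\{r\}$, the clique $K_D$ lies in a single bag $C$. We call $D$ a \emph{child} of $C$. This makes the bags into a tree.
A non-empty clique of $H$ is contained in $C\cup K_C$, where $C$ is the deepest bag that it meets.

\subsection{Taking limits}
Suppose each vertex sees some variables, and each variable is seen by a clique.
The next lemma lets each vertex take a limit over its variables, in such a way that all limits can be attained together.

\begin{lemma}\label{limits}
Let $H$ be tame. For each $j\in J$, let $Q_j$ be a clique of $H$ and let $\mathcal F_j$ be a proper filter on a set $Z_j$.
Put $J_u:=\{j\mid u\in Q_j\}$. There are ultrafilters $\mu_u$ on $\prod_{j\in J_u}Z_j$, for the vertices $u$ of $H$, such that:
\begin{itemize}
\item[$(\ast)$]
for every choice of sets $A_u\in\mu_u$ and $B_j\in\mathcal F_j$, there is a $z\in\prod_{j\in J}B_j$ with $z\res J_u\in A_u$ for all $u$.
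\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the rank. We may assume that $H$ is connected and that no $Q_j$ is empty.
If $H$ has one vertex, take any ultrafilter that contains all products $\prod_j B_j$ with $B_j\in\mathcal F_j$.
Otherwise, we use the bags. Let $J(C)$ be the set of $j$ such that $C$ is the deepest bag meeting $Q_j$.
Put $Y_C:=\prod_{j\in J(C)}Z_j$.

First, apply the induction hypothesis to $C$, with the indices $j\in J(C)$ and the cliques $Q_j\cap C$. We get ultrafilters $\lambda_u$ for $u\in C$.
The sets
\[ (\ddag)\qquad \Big\{z\in\prod_{j\in J(C)}B_j\;\Big|\; z\res(J(C)\cap J_u)\in A'_u\text{ for all }u\in C\Big\},\]
where $A'_u\in\lambda_u$ and $B_j\in\mathcal F_j$, are non-empty and closed under finite intersections.
They generate a proper filter $\mathcal G_C$ on $Y_C$.

Secondly, apply the induction hypothesis to $C$, with the children $D$ of $C$ as indices, the cliques $K_D$, and the filters $\mathcal G_D$ on $Y_D$.
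We get ultrafilters $\nu_u$ for $u\in C$.

For $u\in C$, each $j\in J_u$ lies in $J(C)$, or in $J(D)$ for a child $D$ with $u\in K_D$. So we may define:
\[A\in\mu_u\quad\text{iff}\quad\text{for $\lambda_u$-most $a$, for $\nu_u$-most $b$, we have }(a,b)\res J_u\in A.\]

Let $A_u$ and $B_j$ be given. Let $A'_u\in\lambda_u$ be the set of $a$ such that $(a,b)\res J_u\in A_u$ for $\nu_u$-most $b$.
Let $G_C\in\mathcal G_C$ be the corresponding set $(\ddag)$. We choose $z\res J(C)\in G_C$ by recursion along the tree of bags, starting
with any member of $G_{\{r\}}$. Once $z\res J(C)\in G_C$ is chosen, the requirement $z\res J_u\in A_u$, for $u\in C$, is met by a $\nu_u$-large set of choices for
the children. By $(\ast)$ for the $\nu_u$, we can meet all these requirements together, with $z\res J(D)\in G_D$ for each child $D$.
\end{proof}

\subsection{Solving the equations}
A \emph{network} on $H$ consists of a linear order $\prec$ of the vertices, finite non-empty sets $X_v$, and functions $f_v:\prod_w X_w\to X_v$.
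We demand that $f_v$ depends only on the neighbours $w$ of $v$ with $w\prec v$. A \emph{solution} is an $x$ with $x_v=f_v(x)$ for all $v$.

\begin{lemma}\label{network}
Every network on a tame graph has a solution.
\end{lemma}

\begin{proof}
We use induction on the rank. Again we may assume that the graph is connected and has at least two vertices.

\emph{Step 1. We may assume that $f_v$ does not depend on $K_C$, for $v\in C$.}
We replace values by finite tables. Let $P_{\{r\}}:=\emptyset$, and let $P_D:=P_C\cup K_D$ when $D$ is a child of $C$.
For $v\in C$, put $P_v:=\{p\in P_C\mid p\prec v\}$. Let $X'_v$ be the finite set of functions from $\prod_{p\in P_v}X_p$ to $X_v$.
Define $f'_v(x')(a):=f_v(b)$, where the values of $b$ at the neighbours $w\prec v$ are as follows.
\begin{itemize}
\item
If $w\in K_C$, then $b_w:=a_w$.
\item
If $w\in C$, then $b_w:=x'_w(a\res P_w)$.
\item
If $w$ lies in a child $D$ of $C$, then $b_w:=x'_w(a')$. Here, for $p\in P_w$, we take $a'_p:=a_p$ if $p\in P_C$, and $a'_p:=x'_p(a\res P_p)$ if $p\in K_D$.
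\end{itemize}
In the last clause $v\in K_D$, so each $p\in K_D\cap P_w$ is a neighbour of $v$ with $p\prec v$.
Thus the $f'_v$ form a network of the desired kind on the same graph. Given a solution $x'$, define $x_v:=x'_v(x\res P_v)$ by recursion on the distance from $r$.
For $a:=x\res P_v$, all three clauses give $b_w=x_w$. So $x$ solves the original network.

\emph{Step 2. We solve the network.}
Let $X_C:=\prod_{v\in C}X_v$. By recursion on the ordinal $\alpha$, put $y\in X_C$ into $X^\alpha_C$ iff, for every $\beta<\alpha$, there are
$y_D\in X_D^\beta$, for the children $D$ of $C$, which together with $y$ satisfy the equations of all $v\in C$. These sets decrease with $\alpha$.

We show, by induction on $\alpha$, that all $X^\alpha_C$ are non-empty. Let $\alpha>0$. Apply Lemma~\ref{limits} to $C$, with the children $D$ as indices,
the cliques $K_D$, and the filters on $X_D$ generated by the $X^\beta_D$ for $\beta<\alpha$.
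For $v\in C$ and $y\in X_C$, let $f^\ast_v(y)$ be the value that $f_v(y,\cdot)$ takes on a set in $\mu_v$.
The $f^\ast_v$ form a network on $C$. Since $C$ has smaller rank, this network has a solution $y$. By $(\ast)$, we have $y\in X^\alpha_C$.

Now take $\alpha$ such that $X^{\alpha+1}_C=X^\alpha_C$ for all $C$. Start with a member of $X^\alpha_{\{r\}}$.
Whenever a member of $X^\alpha_C$ has been chosen, choose members of the $X^\alpha_D$, for the children $D$, so that the equations of $C$ hold.
The result is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undirected}]
Suppose $H$ contains a subdivision of $K_\omega$ with branch vertices $u_n$. For $n<m$, orient the path between $u_n$ and $u_m$ towards $u_m$.
This is acyclic, so we can use a linear order to extend it to an acyclic orientation of $H$.
Let each inner vertex of such a path affirm its successor, and let $u_n$ deny all its successors on these paths.
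Then $u_n$ is true iff all later $u_m$ are false. This is Yablo's paradox.

Suppose $H$ contains no subdivision of $K_\omega$. Any system on an acyclic orientation of $H$ can be viewed as a network on any graph obtained from $H$ by adding edges.
So it suffices to extend $H$ to a tame graph; compare \cite{rst}. We may assume that $H$ is connected.
By a theorem of Halin \cite{halin}, a connected graph without a subdivided $K_\omega$ has a rooted spanning tree such that
the endpoints of every edge are comparable in the tree order $<$. In the extension, we join $u<t$ whenever $u$ has an $H$-neighbour $t'\geq t$.

On a cycle of length at least $4$, take a vertex $t$ of maximal height. Its neighbours on the cycle are some $u<u'<t$, and these are joined.
So the cycle is not induced. An infinite clique would be a chain $u_0<u_1<\cdots$. Any two of its members have $H$-neighbours in the connected set
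$\{t\mid t\geq u_j\}$, for all large $j$. So they are linked in $H$ by a path whose interior avoids any given finite set.
We could then build a subdivided $K_\omega$ in $H$, adding one unused $u_i$ at a time as a branch vertex.
\end{proof}

\section{The countable case}
In this section, we show that $\aleph_1$ cannot be lowered in Theorem~\ref{nokernel}.

\begin{theorem}\label{countable}
Every countable acyclic undominated graph has a kernel.
\end{theorem}

\noindent
We will cut off all rays, at depths controlled by an array of large numbers. What remains has a unique kernel.
We then read off a kernel of the whole graph from the vertices that belong to this one almost surely.

\subsection{Almost sure events}
Let $\Lambda:=\{(m,b)\mid m\leq b<\omega\}$. The pair $(m,b)$ lies in \emph{row} $m$ and \emph{column} $b$, so each column is finite.
An \emph{array} is a function $d:\Lambda\to\omega$. Let $M$ be a countable transitive model of a sufficiently large finite part of {\sf ZFC}.

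We will fix the rows one at a time. A \emph{position} $\pi$ of length $m$ comes with a generic extension $M_\pi$ of $M$ and with a function
$e_\pi\in M_\pi$ that fills the rows below $m$. An \emph{event} is a Borel set of arrays with a code in $M_\pi$.
Some events are designated \emph{almost sure} at $\pi$, in a way that is definable in $M_\pi$.

\begin{lemma}\label{positions}
Positions and almost sure events can be defined so that there is a position of length $0$ and, for each position $\pi$ of length $m$, we have:
\begin{enumerate}[a.]
\item
The almost sure events form an ultrafilter on the algebra of events. Almost surely, the array extends $e_\pi$.
\item
Let $B$ be almost sure at $\pi$ and let $n\in\omega$. There is a position $\pi'$ of length $m+1$ at which $B$ is almost sure, such that
$e_{\pi'}$ extends $e_\pi$ and all its entries in row $m$ are at least $n$.
\item
Let $B_0,B_1,\dots$ be almost sure, with a sequence of codes in $M_\pi$. Suppose that, for arrays extending $e_\pi$, membership of $B_i$
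depends only on the columns $\geq i$. Then $\bigcap_iB_i$ is almost sure.
\end{enumerate}
\end{lemma}

\noindent
The construction is in Appendix~\ref{forcing}.

\subsection{Finding the kernel}

\begin{proof}[Proof of Theorem~\ref{countable}]
Adding isolated vertices if necessary, we list the vertices without repetition as $v_0,v_1,\dots$. Let $S_b:=\{v_0,\dots,v_b\}$.
Let $\mathcal T$ be the tree of sequences $(w_0,\dots,w_{n-1})$ with $w_m\in\{v_m\}\cup N(v_m)$ and with no edge between any two terms.
An infinite branch of $\mathcal T$ enumerates a kernel. Suppose there is no such branch. We choose $M$ to contain a code of the enumerated graph.

For $m\leq b$, let $Z(m,b)$ be the set of last vertices of paths of positive length that start in $S_m$ and afterwards avoid $S_b$.
This set increases with $m$, decreases with $b$, and is disjoint from $S_b$. Let $b_m(u)$ be the least $b\geq m$ with $u\notin Z(m,b)$.
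Since the graph is undominated, each function $b_m$ is bounded on each ray.

Given an array $d$, we say that $v_n$ is \emph{kept} if there is a $(w_0,\dots,w_{n-1})\in\mathcal T$ with
\[ w_m\in S_{d(m,\,b_m(v_n))}\quad\text{for all }m<n.\]
No ray consists of kept vertices. Otherwise, let $h(m)$ bound the numbers $d(m,b_m(u))$ for $u$ on the ray.
Then $\mathcal T$ contains arbitrarily long sequences with $w_m\in S_{h(m)}$ throughout, and K\"onig's Lemma gives a branch.

So the graph induced on the kept vertices has no infinite walk. By well-founded recursion, it has a unique kernel $K(d)$.
The function $K$ has a Borel graph and is therefore Borel. Borel codes for it can be found in $M$, and they are correct by $\Pi^1_1$-absoluteness.

\medskip\noindent
\emph{Claim.} Let $\pi$ be a position of length $m$. Put
\[A:=S_m\cup\{v_n\mid n>m\text{ and }v_n\in Z(m,n-1)\}.\]
Let $P$ be the set of $u\in A$ such that, almost surely, $u\in K(d)$. Then, almost surely, $K(d)\cap A=P$.

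\medskip
By Lemma~\ref{positions}(a), the sets $K(d)$ and $P$ almost surely agree on any given finite subset of $A$.
Consider $v_n\in A$ with $n>m$, and write $Z:=Z(m,n-1)$. We make two observations.

First, each out-neighbour $v_j$ of a vertex of $Z$ lies in $Z$ or in $A\cap S_{n-1}$.
Indeed, if $j\geq n$, then $v_j\in Z$. If $m<j<n$, then $v_j\in Z(m,j-1)$. If $j\leq m$, then $v_j\in S_m$.

Secondly, $b_k(u)\geq n$ for all $u\in Z$ and $k\geq m$, since $Z\subseteq Z(k,b)$ whenever $m\leq k\leq b<n$.
So, for arrays extending $e_\pi$, the columns $\geq n$ determine which vertices of $Z$ are kept.

Define $K_n(d)\subseteq Z$ by recursion: $u\in K_n(d)$ iff $u$ is kept and has no out-neighbour in $K_n(d)\cup(P\cap S_{n-1})$.
Let $B_n$ be the event that $K_n(d)$ and $P$ agree on $v_n$. As before, these sets are Borel, with a sequence of codes in $M_\pi$.
By the first observation, $K_n(d)=K(d)\cap Z$ whenever $K(d)$ and $P$ agree on $A\cap S_{n-1}$. So $B_n$ is almost sure.
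By the second observation, $B_n$ depends only on the columns $\geq n$.

By Lemma~\ref{positions}(c), almost surely all $B_n$ hold and $K(d)$ agrees with $P$ on $S_m$.
For such $d$, induction on $n$ shows that $K(d)$ and $P$ agree on $A\cap S_n$. This proves the claim.

\medskip
We now build a branch of $\mathcal T$. Suppose we have $(w_0,\dots,w_{m-1})\in\mathcal T$ and a position $\pi$ of length $m$ such that, for each $k<m$:
\begin{itemize}
\item
almost surely, $w_k\in K(d)$;
\item
$w_k\in S_n$ for every entry $n$ in row $k$ of $e_\pi$.
\end{itemize}
Then $v_m$ is kept by every array $d$ that extends $e_\pi$, so $K(d)$ meets $\{v_m\}\cup N(v_m)$.
This set is contained in $A$. By the claim, it has a member $w_m\in P$.
Almost surely, all of $w_0,\dots,w_m$ lie in $K(d)$. So there is no edge between them, and $(w_0,\dots,w_m)\in\mathcal T$.
Lemma~\ref{positions}(b) provides a position of length $m+1$ with the two properties above.
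Continuing in this way, we obtain an infinite branch, contrary to our assumption.
\end{proof}

\noindent
Lemma~\ref{compile} now gives the following.

\begin{corollary}\label{borel}
A system on a countable acyclic undominated graph has a solution if its formulas use only countable conjunctions and disjunctions.
\end{corollary}

\begin{remark}
Thus every paradox on $\mathbb G$ needs uncountable connectives. Sentences of arithmetic with a truth predicate fall under Corollary~\ref{borel},
when we read their quantifiers as countable conjunctions and disjunctions. So an acyclic reference graph that carries a paradox of such sentences
does contain a dominated ray.
\end{remark}

\appendix

\section{Constructing the positions}\label{forcing}
We prove Lemma~\ref{positions}, using Magidor's way of iterating Prikry-type forcings \cite{magidor}, \cite[Section 6]{gitik}.

For a non-principal ultrafilter $\U$ on $\omega$, let $\mathbb Q(\U)$ consist of the members of $\U$ and the singletons, ordered by inclusion.
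This forcing just picks a number. We iterate such forcings along subsets of $\Lambda$, ordered lexicographically.
A condition has, at every coordinate $\xi$, a name that is forced to be in $\mathbb Q(\U_\xi)$.
With finitely many \emph{exceptional} coordinates, the name must be forced to be in $\U_\xi$.
Conditions are ordered as in any iteration. A condition without exceptional coordinates is \emph{pure}.
The coordinatewise intersection of two pure conditions is pure.

Such an iteration has the Prikry property: \emph{every sentence $\varphi$ of the forcing language is decided by a pure condition.}
We recall the argument. Let $\psi_\xi$ say, in the extension by the coordinates below $\xi$, that some pure condition on the remaining coordinates forces $\varphi$.
Let $\xi^+$ be the next coordinate. If $\psi_\xi$ fails, then, for $\U_\xi$-most $n$, the statement $\psi_{\xi^+}$ fails after picking $n$ at $\xi$.
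Otherwise, we could mix the witnesses for the various $n$ into a witness for $\psi_\xi$.
Let $p(\xi)$ name the set of these $n$ if $\psi_\xi$ fails, and $\omega$ if it holds. Then $p$ is pure.

If $p$ does not force $\neg\,\varphi$, some $q\leq p$ forces $\varphi$. We go through the exceptional coordinates $\xi$ of $q$ from the top down.
Since $q$ is pure between and above them, $q\res\xi^+$ forces $\psi_{\xi^+}$. By the choice of $p(\xi)$, it follows that $q\res\xi$ forces $\psi_\xi$.
In the end, $\psi$ holds at the first coordinate. So a pure condition forces $\varphi$.

\begin{proof}[Proof of Lemma~\ref{positions}]
Let $\Lambda^i$ consist of the columns $\geq i$. In $M$, we define iterations $\mathbb P^i$ along $\Lambda^i$, for all $i$ together, by recursion on the coordinate.
We write $\mathbb P^i_\xi$ for the part below $\xi$. At $\xi=(m,b)$, we choose a $\mathbb P^b_\xi$-name $\U_\xi$ for a non-principal ultrafilter on $\omega$.
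We use this same name at $\xi$ in every $\mathbb P^i$ with $i\leq b$.

This makes sense because $\Lambda^i\setminus\Lambda^b$ is finite. The conditions of $\mathbb P^i_\xi$ that prescribe numbers at all their coordinates outside $\Lambda^b$ are dense.
For each prescription, they form a copy of $\mathbb P^b_\xi$, up to the translation of names, since the ultrafilters at the coordinates in $\Lambda^b$ do not refer to the prescribed numbers.
So a generic for $\mathbb P^i_\xi$ amounts to a generic for $\mathbb P^b_\xi$ plus finitely many numbers, and both generate the same model.
The same holds for the full iterations.

A position $\pi$ of length $m$ is an $M$-generic filter for the part of $\mathbb P^0$ on the rows below $m$.
Let $M_\pi:=M[\pi]$, and let $e_\pi$ record the numbers picked. In $M_\pi$, the rest of each $\mathbb P^i$ is an iteration $\mathbb R^i$ of the same kind.
An event is almost sure if some pure condition of $\mathbb R^0$ forces the generic array to belong to it.

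\emph{Ad \textup(a\textup):} This follows from the Prikry property and the closure of pure conditions under intersection.

\emph{Ad \textup(b\textup):} Take a pure condition that forces $B$, and intersect its coordinates in row $m$ with $[n,\infty)$.
Extend $\pi$ by an $M_\pi$-generic for row $m$ below this condition. The rest of the condition is pure and forces $B$.

\emph{Ad \textup(c\textup):} Membership of $B_i$ is a statement about the generic for $\mathbb R^i$. So a pure condition of $\mathbb R^i$ decides it.
Putting $\omega$ at the missing coordinates, we get a pure condition $q_i$ of $\mathbb R^0$ that decides it in the same way.
Since $B_i$ is almost sure, $q_i$ forces $B_i$. We choose the sequence of the $q_i$ in $M_\pi$.
In column $b$, only $q_0,\dots,q_b$ can differ from $\omega$. Hence the coordinatewise intersection of all $q_i$ is a pure condition. It forces every $B_i$.
\end{proof}

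\section{Questions}

\begin{question}
Does Conjecture~\ref{conj} hold for countable graphs? The proof of Theorem~\ref{countable} uses both the absence of dominated rays and the absence of even cycles.
\end{question}

\begin{question}
Which acyclic directed graphs are dangerous? Is there a natural notion of containment under which each of them contains the Yablo graph or $\mathbb G$?
\end{question}

\end{document}
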